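\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Longest paths in random hypergraphs: a short proof]{A short proof of the phase transition\\ for longest paths in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Garbe, Hng, Kang, Sanhueza-Matamala and Zalla located the threshold at which the longest $j$-tight path in the random $k$-uniform hypergraph $H^k(n,p)$ grows from logarithmic to linear length, and bounded its length on both sides of the threshold. We give a short, self-contained proof of their theorem in its full range of parameters.

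One estimate on the overlap of two paths yields the subcritical lower bound and, for $j\ge2$, the supercritical one, so their \texttt{Pathfinder} algorithm is not needed. The proof also gains almost a factor of two in the supercritical lower bounds. For $j\ge 2$ this determines the length asymptotically in the barely supercritical range.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that the random graph $G(n,p)$ acquires a component of linear order as $p$ passes $1/n$. This paper is about the corresponding transition for long paths in hypergraphs. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

\subsection{Paths in random graphs}

In a graph, linear paths appear at the same threshold as the giant component, by a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. For $p=(1+\eps)/n$ with $\eps>0$ small, the longest path whp has length $\Theta(\eps^2n)$; see {\L}uczak~\cite{Luczak} and Kemkes and Wormald~\cite{KW} for bounds on the constant. Krivelevich and Sudakov~\cite{KS} obtained a lower bound of this order from a very short analysis of depth-first search.

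\subsection{Main result: paths in hypergraphs}

The random hypergraph $H^k(n,p)$ has vertex set $[n]=\{1,\dots,n\}$, and its edges are $k$-sets chosen independently with probability $p$. Fix integers $1\le j\le k-1$ and put $d:=k-j$.

\begin{definition}
For $\ell\ge1$ let $v=v(\ell):=d\ell+j$, and let $P_\ell$ be the hypergraph on $[v]$ with edges
\[
e_i:=\{(i-1)d+1,\dots,(i-1)d+k\},\qquad 1\le i\le \ell .
\]
A \emph{$j$-tight path of length $\ell$} is a copy of $P_\ell$. When $j=1$ it is also called \emph{loose}.
\end{definition}

Let $L$ be the greatest length of a $j$-tight path in $H^k(n,p)$. Define $a\in[d]$ by $a\equiv k \pmod d$, and set
\[
p_0:=\frac{1}{\binom{d}{a}\binom{n-j}{d}}.
\]
As in~\cite{CGHKSZ}, both $f\ll g$ and $g\gg f$ mean that $f\le g/C$ for a sufficiently large constant $C$. In particular, $\eps\ll1$ allows $\eps$ to be a small constant. We prove the following theorem of Cooley, Garbe, Hng, Kang, Sanhueza-Matamala and Zalla.

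\begin{theorem}[\cite{CGHKSZ}]\label{thm:main}
Suppose that $0<\eps=\eps(n)\ll1$ and $\eps^3n\to\infty$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{i:sub} Let $p=(1-\eps)p_0$ and $\omega=\omega(n)\to\infty$. Then whp
\[
\frac{j\ln n-\omega+3\ln\eps}{-\ln(1-\eps)}\le L\le\frac{j\ln n+\omega}{-\ln(1-\eps)}.
\]
\item\label{i:high} Let $p=(1+\eps)p_0$, $j\ge2$ and $\delta\gg\max\{\eps,\frac{\ln n}{\eps^2n}\}$. Then whp
\[
(1-\delta)\frac{\eps n}{d^2}\le L\le(1+\delta)\frac{2\eps n}{d^2}.
\]
\item\label{i:loose} Let $p=(1+\eps)p_0$, $j=1$, $\delta\gg\eps$ and $\delta^2\eps^3n\to\infty$. Then whp
\[
(1-\delta)\frac{\eps^2n}{4d^2}\le L\le(1+\delta)\frac{2\eps n}{d^2}.
\]
\end{enumerate}
\end{theorem}

The supercritical lower bounds come out in a stronger form, which leaves enough room that we never have to track $\delta$ in proving them.

\begin{theorem}\label{thm:strong}
Fix $\gamma\in(0,1)$. Suppose that $0<\eps\ll\gamma$, $\eps^3n\to\infty$ and $p=(1+\eps)p_0$. Then whp
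\[
L\ge(1-\gamma)\frac{2\eps n}{d^2}\quad\text{if }j\ge2,
\qquad\qquad
L\ge(1-\gamma)\frac{\eps^2n}{2d^2}\quad\text{if }j=1.
\]
\end{theorem}

Thus if $j\ge2$ and moreover $\eps\to0$, then whp $L=(2+o(1))\eps n/d^2$. This closes the gap of a factor of two raised in the concluding section of~\cite{CGHKSZ}; as far as we know it had remained open.

In~\cite{CGHKSZ}, the lower bound in~\ref{i:sub} comes from a second moment calculation, with a separate argument for $2\le j=k-1$. That method is set aside as too weak for~\ref{i:high}. Instead, the authors design a search algorithm on $j$-sets, \texttt{Pathfinder}, and control it by four stopping conditions and an inductive bound on the degrees of the discovered sets.

Our starting point is that for $j\ge2$ the second moment does work above the threshold. Each further edge shared by two paths of length $\ell=\Theta(\eps n)$ lowers their contribution to the normalised second moment by a factor $1+\Omega(\eps)$, while the freedom to break the overlap at that edge raises it by only $1+O(\ell^2n^{-j}+n^{-1})=1+O(\eps^2)$. Lemma~\ref{lem:overlap} makes this precise, for all $k$ and $j$ and on both sides of the threshold. When $j=2$ and $\eps$ is constant, this bounds the normalised variance without making it tend to zero, and a short sprinkling step finishes the proof. Only the loose case uses a search, and there it is a plain depth-first search on vertices.

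\subsection{Related work}

Cooley~\cite{Cooley} extended the \texttt{Pathfinder} lower bound to $p=cp_0$ for constant $c>1$ and to cycles. Cooley, Kang and Zalla~\cite{CKZ} reduced the upper bound for loose paths to order $\eps^2n$.

Several ideas used here are due to others. Dudek and Frieze~\cite{DF} observed that the second moment method applies to $j$-tight \emph{Hamilton} cycles when $j\ge2$. Narayanan and Schacht~\cite{NS} found the sharp threshold for these cycles by combining a bounded second moment with Friedgut's theorem, and Chin~\cite{Chin} refined their result. The work~\cite{NS} is the closest precedent for our treatment of~\ref{i:high}. Splitting an overlap into subpaths and counting their symmetries is common to~\cite{NS} and~\cite{CGHKSZ}; we arrange the count so that it sums in closed form.

In place of Friedgut's theorem we use the two-round fragmentation argument of Kahn, Narayanan and Park~\cite{KNP}, which builds on~\cite{ALWZ,FKNP} and was applied to sharp thresholds by Zhukovskii~\cite{Zhukovskii}. Lemma~\ref{lem:plant} is a version of the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. For $j=1$ we follow Krivelevich and Sudakov~\cite{KS}, as does~\cite{CGHKSZ}, with a slightly sharper count of the queries. No result from these papers is assumed.

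\subsection{Paper overview}

Section~\ref{sec:prelim} counts paths and proves the planting lemma, and Section~\ref{sec:overlap} contains the overlap estimate. The three lower bounds are proved in Sections~\ref{sec:sub}--\ref{sec:high}. Section~\ref{sec:proof} adds the upper bounds and completes both theorems, and Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Hypergraphs are identified with their edge sets, and $(x)_i:=x(x-1)\cdots(x-i+1)$. Implicit constants depend only on $k$ unless we say otherwise. We always take $n$ large and assume that $0<\eps\ll1$ and $\eps^3n\to\infty$; in particular $1/n\le\eps^3$. Put $b:=d-a$ and $\kappa:=a!\,b!$, so that $p_0=\kappa/(n-j)_d$.

\subsection{Structure of $j$-tight paths}

The edges of $P_\ell$ satisfy $|e_i\cap e_{i'}|=\max\{k-d|i-i'|,0\}$. Hence
\begin{equation}\label{eq:consec}
\text{consecutive edges share $j$ vertices, and any other two edges share fewer.}
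\end{equation}
Let $z_\ell$ be the number of automorphisms of $P_\ell$.

\begin{lemma}\label{lem:aut}
Uniformly in $\ell\ge1$, we have $z_\ell=\Theta(\kappa^\ell)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:consec}, an automorphism either fixes every edge or reverses the order of the edges, so up to a factor of $2$ it suffices to count those of the first kind. Cut $[v]$ at both ends of every edge. Since the edges are intervals of equal length, two vertices lie in exactly the same edges if and only if they lie in the same piece. The required number is therefore the product of the factorials of the sizes of the pieces.

Edges begin just after multiples of $d$ and end at integers congruent to $a$ modulo $d$. So between $e_1$ and $e_\ell$ the pieces have sizes $b$ and $a$ alternately (we allow empty pieces if $b=0$), with $\ell-O(1)$ of each kind. The at most $2k$ vertices of $e_1\cup e_\ell$ contribute a bounded factor.
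\end{proof}

For $v\le n$, define the \emph{growth rate}
\[
\rho=\rho(\ell,p):=\frac{p}{\kappa}\,\big((n-j)_{d\ell}\big)^{1/\ell},
\]
and note that $\rho\le p/p_0$. By Lemma~\ref{lem:aut}, the number $X_\ell$ of copies of $P_\ell$ in $H^k(n,p)$ satisfies
\begin{equation}\label{eq:mean}
\EE X_\ell=\frac{(n)_v\,p^\ell}{z_\ell}=\Theta(n^j\rho^\ell).
\end{equation}
If $v\le n/2$, then expanding the logarithms gives
\begin{equation}\label{eq:rho}
\ln\frac{\rho}{p/p_0}
=\frac1\ell\sum_{i=j}^{v-1}\ln\Big(1-\frac in\Big)-\sum_{i=j}^{k-1}\ln\Big(1-\frac in\Big)
=-\frac{d^2\ell}{2n}+O\Big(\frac{\ell^2}{n^2}+\frac1n\Big).
\end{equation}

\subsection{A planted second moment bound}

The case $m=0$ of the next lemma is a form of the usual second moment method. For $m>0$ it lets us ignore small overlaps, at the price of $m$ missing elements.

\begin{lemma}\label{lem:plant}
Let $W$ contain each element of a finite set $U$ independently with probability $p>0$. Let $S$ be a random subset of $U$, independent of $W$, and let $\cS$ be the support of its distribution. Suppose that $m\ge0$ and
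\[
\sum_{T\subseteq A,\ |T|>m}\PP(T\subseteq S)\,p^{-|T|}\le\tau\qquad\text{for every }A\in\cS.
\]
Then with probability at least $1-\sqrt\tau$ there is an $A\in\cS$ with $A\subseteq W\cup S$ and $|A\cap S|\le m$. In particular, if $m=0$, then $W$ contains a member of $\cS$ with probability at least $1-\sqrt\tau$.
\end{lemma}

\begin{proof}
For $G\subseteq U$ put $Z(G):=\sum_{A\subseteq G}\PP(S=A)p^{-|A|}$. If $A\subseteq G$, then $\PP(W\cup A=G)=p^{-|A|}\PP(W=G)$, and so $\PP(W\cup S=G)=Z(G)\PP(W=G)$. Thus $Y:=Z(W\cup S)$ is positive and
\[
\EE[1/Y]=\PP(Z(W)>0)\le1.
\]
Let $\cB$ be the event that no suitable $A$ exists. On $\cB$, every $A$ contributing to $Y$ has $|A\cap S|>m$. Given $S$, the probability that $A\subseteq W\cup S$ is $p^{|A|-|A\cap S|}$. Hence
\[
\EE[Y\one_\cB]\le\sum_{A\in\cS}\PP(S=A)\sum_{T\subseteq A,\ |T|>m}\PP(A\cap S=T)\,p^{-|T|}\le\tau.
\]
By the Cauchy--Schwarz inequality, $\PP(\cB)^2\le\EE[Y\one_\cB]\,\EE[1/Y]\le\tau$.
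\end{proof}

\section{Second moment method: overlaps}\label{sec:overlap}

Let $P$ be a uniformly random copy of $P_\ell$ in the complete $k$-uniform hypergraph on $[n]$. For a family $T$ of $k$-sets, define
\[
w(T):=\PP(T\subseteq P)\,p^{-|T|}.
\]

\begin{lemma}\label{lem:overlap}
There is a constant $C=C(k)$ such that the following hold whenever $v\le n/2$, where $\theta:=C(\ell^2n^{-j}+n^{-1})$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{o:sum} For every copy $A$ of $P_\ell$ and every $1\le q\le\ell$,
\[
\sum_{T\subseteq A,\ |T|=q}w(T)\le \frac{C(\ell-q+1)^2}{n^j}\Big(\frac{1+\theta}{\rho}\Big)^{q}.
\]
\item\label{o:single} If $j\ge2$, $\rho\ge1$ and $n\ge C$, then $w(T)\le C/n$ for every nonempty $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subseteq A$ have $q\ge1$ edges. Split $T$ into \emph{runs} $R_1,\dots,R_r$, that is, maximal sets of consecutive edges of $A$, listed in order along $A$. For $i\ge2$, call $R_i$ \emph{near} if it shares a vertex with $R_{i-1}$, and \emph{far} otherwise. Let $f$ and $g$ be the numbers of far and near runs, so that $r=1+f+g$. The \emph{pattern} of $T$ is the word of length $q-1$ which records, for each edge of $T$ after the first, whether it continues a run, starts a far run, or starts a near run.

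A \emph{placement} of the pattern is a sequence $Q_1,\dots,Q_r$ of edge-disjoint subpaths of $P_\ell$ such that $|Q_i|=|R_i|$, and $Q_i$ shares a vertex with $Q_{i-1}$ whenever $R_i$ is near. The $Q_i$ may occur in any order along $P_\ell$. There are at most $2\ell$ choices for the position of $Q_i$ relative to $Q_{i-1}$. If $R_i$ is near there are at most $2k$, since $Q_i$ lies on one of the two sides of $Q_{i-1}$, with fewer than $k$ edges in between. Once all relative positions are fixed, the configuration has $q$ distinct edges, so at most $\ell-q+1$ of its translates fit into $P_\ell$. The number of placements is therefore at most
\[
N:=(\ell-q+1)(2\ell)^f(2k)^g.
\]
In particular, at most $N$ subsets of $A$ have this pattern.

Let $u$ be the number of vertices of $T$. Generating $P$ by applying a random permutation of $[n]$ to $P_\ell$, we see that
\[
w(T)=\frac{M}{(n)_u\,p^q},
\]
where $M$ counts the injections $V(T)\to[v]$ which map edges of $T$ to edges of $P_\ell$. By~\eqref{eq:consec}, such an injection maps each run isomorphically onto a subpath, and these subpaths form a placement. By Lemma~\ref{lem:aut}, there is thus a constant $C_0$ with
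\begin{equation}\label{eq:numerator}
M\le N\prod_{i=1}^r z_{|R_i|}\le NC_0^{1+f+g}\kappa^q.
\end{equation}

The run $R_i$ has $d|R_i|+j$ vertices. None of them lies in an earlier run if $R_i$ is far, and by~\eqref{eq:consec} at most $j-1$ do if $R_i$ is near. Hence $u\ge dq+j+jf+g$. The factors of $(n)_u$ are all at least $n/2$ and include those of $(n-j)_{dq}$. Moreover $(n-j)_{dq}\ge((n-j)_{d\ell})^{q/\ell}=(\kappa\rho/p)^q$, because the factors of a falling factorial decrease. Therefore
\begin{equation}\label{eq:denominator}
(n)_u\,p^q\ge(\kappa\rho)^q(n/2)^{j+jf+g}.
\end{equation}
Dividing~\eqref{eq:numerator} by~\eqref{eq:denominator} and putting $C_1:=2^jC_0$, we obtain
\begin{equation}\label{eq:single}
w(T)\le\frac{C_1(\ell-q+1)}{n^j\rho^q}\Big(\frac{2C_1\ell}{n^j}\Big)^f\Big(\frac{2kC_1}{n}\Big)^g.
\end{equation}
Take $C:=4k^2C_1$. Part~\ref{o:single} follows from~\eqref{eq:single}, since $\ell n^{-j}\le1/n$ for $j\ge2$, and since $w(T)=0$ if $T$ lies in no copy of $P_\ell$. For part~\ref{o:sum}, multiply~\eqref{eq:single} by $N$ and sum over all words of length $q-1$ in three letters. This gives
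\[
\sum_{T\subseteq A,\ |T|=q}w(T)\le\frac{C_1(\ell-q+1)^2}{n^j\rho^q}\Big(1+\frac{4C_1\ell^2}{n^j}+\frac{4k^2C_1}{n}\Big)^{q-1}.\qedhere
\]
\end{proof}

\section{Lower bound: subcritical case}\label{sec:sub}

\begin{lemma}\label{lem:sub}
Let $p=(1-\eps)p_0$, $\lambda:=\eps^3n^j$ and $\omega\to\infty$. Then whp $L\ge x:=\dfrac{\ln\lambda-\omega}{-\ln(1-\eps)}$.
\end{lemma}

\begin{proof}
We may assume that $x>0$. Put $\ell:=\lceil x\rceil=O(\eps^{-1}\ln\lambda)$. Since $\lambda\to\infty$ and $\eps^2n\ge n^{1/3}$,
\[
\frac{\ell^3}{n^j}=O\Big(\frac{(\ln\lambda)^3}{\lambda}\Big)=o(1)
\qquad\text{and}\qquad
\frac{\ell^2}{n}=O\Big(\frac{(\ln n)^2}{\eps^2n}\Big)=o(1).
\]
Thus $\ell\theta=o(1)$, and~\eqref{eq:rho} gives $\big((1+\theta)/\rho\big)^q\le(1+o(1))(1-\eps)^{-q}$ uniformly for $q\le\ell$. We now sum Lemma~\ref{lem:overlap}\ref{o:sum} over $q$, substituting $i=\ell-q$. For every copy $A$ of $P_\ell$,
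\[
\sum_{\emptyset\ne T\subseteq A}w(T)
\le \frac{O(1)}{n^j(1-\eps)^{\ell}}\sum_{i\ge0}(i+1)^2(1-\eps)^i
=O\Big(\frac1{\eps^3n^j(1-\eps)^\ell}\Big)=O(\ee^{-\omega}).
\]
By Lemma~\ref{lem:plant} with $S=P$ and $m=0$, whp $H^k(n,p)$ contains a copy of $P_\ell$.
\end{proof}

\section{Lower bound: loose case ($j=1$)}\label{sec:loose}

\begin{lemma}\label{lem:loose}
Let $j=1$, fix $\gamma\in(0,1)$, and let $p=(1+\eps)p_0$ with $\eps\ll\gamma$. Then whp $L\ge(1-\gamma)\eps^2n/(2d^2)$.
\end{lemma}

\begin{proof}
Here $a=1$, so $p=(1+\eps)/\big(d\binom{n-1}{d}\big)$. We run a depth-first search in which each vertex is first \emph{unvisited}, then on a \emph{stack}, and finally \emph{finished}. Repeat the following step until all vertices are finished. If the stack is empty, push an unvisited vertex. Otherwise let $x$ be the top vertex, and look for a $d$-set $D$ of unvisited vertices such that $\{x\}\cup D$ has not yet been queried.
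\begin{itemize}
\item If there is such a $D$, query whether $\{x\}\cup D$ is an edge. If it is, push all vertices of $D$.
\item If there is none, remove $x$ from the stack and declare it finished.
\end{itemize}
No set is queried twice, so the answers may be read from an infinite sequence of independent Bernoulli$(p)$ variables.

A nonempty stack consists of a bottom vertex $x_1$ followed by nonempty parts of pushed sets $D_1,\dots,D_r$. Each $D_i$ was found from the vertex $x_i$ just below it, and $x_i\in D_{i-1}$ for $i\ge2$. So the edges $\{x_i\}\cup D_i$ form a loose path, and the stack never holds more than $dL+1$ vertices. Put
\[
h:=\Big\lfloor(1-\gamma)\frac{\eps^2n}{2d}\Big\rfloor+1,\qquad
s:=\Big\lceil\frac{\eps n}{d}\Big\rceil,\qquad
t:=\sum_{i=1}^s\binom{n-i-h}{d}.
\]

Suppose that $L<(1-\gamma)\eps^2n/(2d^2)$, so that the stack never holds more than $h$ vertices. When the $i$-th vertex is finished, at least $n-i-h$ vertices are unvisited, and every $d$-set of them has been queried from that vertex. Hence at least $t$ queries have been made by the time the $s$-th vertex is finished. At most $s+h$ vertices have then been visited, and each positive answer visits $d$ new ones. It follows that the number $B\sim\mathrm{Bin}(t,p)$ of successes among the first $t$ Bernoulli variables satisfies $dB\le s+h$.

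On the other hand, $\binom{n-i-h}{d}/\binom{n-1}{d}=1-di/n+O(\eps^2)$ for $i\le s$, so
\[
d\,\EE B=(1+\eps)\Big(s-\frac{ds^2}{2n}+O(\eps^3n)\Big)
=s+\frac{\eps^2n}{2d}+O(\eps^3n)\ge s+h+\frac{\gamma\eps^2n}{3d}.
\]
The variance of $B$ is at most $\EE B=O(\eps n)$. By Chebyshev's inequality, $\PP(dB\le s+h)=O\big(1/(\gamma^2\eps^3n)\big)=o(1)$.
\end{proof}

\section{Lower bound: high-order case ($j\ge2$)}\label{sec:high}

\begin{lemma}\label{lem:high}
Let $j\ge2$, fix $\gamma\in(0,1)$, and let $p=(1+\eps)p_0$ with $\eps\ll\gamma$. Then whp $L\ge(1-\gamma)2\eps n/d^2$.
\end{lemma}

\begin{proof}
Put
\[
\ell:=\Big\lceil(1-\gamma)\frac{2\eps n}{d^2}\Big\rceil,\qquad
\eta:=\frac{\gamma\eps}{3},\qquad
m:=\Big\lfloor\frac{\ln n}{2\ln(3/\eta)}\Big\rfloor.
\]
Let $H_1\sim H^k(n,p_1)$ and $H_2\sim H^k(n,p_2)$ be independent, where $p_1:=(1+\eps-\eta)p_0$ and $p_2:=\eta p_0$. As $p_1+p_2=p$, it suffices to show that whp $H_1\cup H_2$ contains a copy of $P_\ell$.

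\smallskip\noindent\emph{First round.}
Define $\rho$ and $w$ using $p_1$. By~\eqref{eq:rho},
\[
\ln\rho=\eps-\eta-(1-\gamma)\eps+O(\eps^2)=2\eta+O(\eps^2).
\]
Since $j\ge2$, we also have $\theta=O(\eps^2)$. As $\eps\ll\gamma$, it follows that $(1+\theta)/\rho\le\ee^{-\eta}$, and in particular $\rho\ge1$. By Lemma~\ref{lem:overlap}\ref{o:sum}, every copy $A$ of $P_\ell$ satisfies
\[
\sum_{T\subseteq A,\ |T|>m}w(T)\le\frac{C\ell^2}{n^2}\sum_{q>m}\ee^{-\eta q}=O\Big(\frac{\eps\,\ee^{-\eta m}}{\gamma}\Big)=o(1).
\]
The last step holds because either $\eps\le(\ln n)^{-1/2}$, or $\eta m$ is at least of order $\sqrt{\ln n}/\ln\ln n$.

Call a copy $A$ of $P_\ell$ \emph{good} if it has a subset $S_A$ of at most $m$ edges such that $H_1\cup S_A$ contains a copy of $P_\ell$. Lemma~\ref{lem:plant}, applied with $W=H_1$ and $S=P$, shows that $P$ is good with probability $1-o(1)$. By Markov's inequality, whp $H_1$ is such that at least half of all copies are good. Fix such an $H_1$, and fix a set $S_A$ for each good $A$.

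\smallskip\noindent\emph{Second round.}
Let $S:=S_A$ for a uniformly random good copy $A$. Then $\PP(T\subseteq S)\le2\PP(T\subseteq P)$ for every $T$. Since $p_1/p_2\le2/\eta$, Lemma~\ref{lem:overlap}\ref{o:single} shows that every possible value $F$ of $S$ satisfies
\[
\sum_{\emptyset\ne T\subseteq F}\PP(T\subseteq S)\,p_2^{-|T|}
\le\frac{2C}{n}\sum_{T\subseteq F}\Big(\frac2\eta\Big)^{|T|}
\le\frac{2C}{n}\Big(\frac3\eta\Big)^{m}\le\frac{2C}{\sqrt n}.
\]
By the last assertion of Lemma~\ref{lem:plant}, whp $H_2$ contains one of the sets $S_A$. Then $H_1\cup H_2$ contains a copy of $P_\ell$.
\end{proof}

\section{Longest paths: proof of Theorems~\ref{thm:main} and~\ref{thm:strong}}\label{sec:proof}

Lemmas~\ref{lem:loose} and~\ref{lem:high} together are Theorem~\ref{thm:strong}. Taking $\gamma=1/2$ in them gives the lower bounds in Theorem~\ref{thm:main}\ref{i:high} and~\ref{i:loose}, for every $\delta\ge0$. The lower bound in~\ref{i:sub} is Lemma~\ref{lem:sub}.

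For the upper bounds we use the first moment, as in~\cite{CGHKSZ}. In each case let $\ell$ be the least integer exceeding the claimed bound. It suffices to show that $\EE X_\ell=o(1)$, and we may assume that $v\le n$, since otherwise $X_\ell=0$.

In~\ref{i:sub} we have $\rho\le1-\eps$, so~\eqref{eq:mean} gives $\EE X_\ell=O(n^j(1-\eps)^\ell)=O(\ee^{-\omega})$.

The hypotheses of~\ref{i:loose} give $\delta\eps^2n=\sqrt{\delta^2\eps^3n}\,\sqrt{\eps n}\ge n^{1/3}$. So in both~\ref{i:high} and~\ref{i:loose} we have $\delta\gg\max\{\eps,\frac{\ln n}{\eps^2n}\}$. This condition is preserved on replacing $\delta$ by $\min\{\delta,1\}$, so we may assume that $\delta\le1$. Then $\ell=O(\eps n)$, and~\eqref{eq:rho} yields
\[
\ln\rho\le\eps-(1+\delta)\eps+O(\eps^2)\le-\delta\eps/2.
\]
By~\eqref{eq:mean}, $\EE X_\ell=O\big(n^j\exp(-\delta\eps^2n/d^2)\big)=o(1)$. This completes the proof.\qed

\section{Concluding remarks}\label{sec:concl}

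\subsection{Supercritical case for $j\ge2$}
The proof of Lemma~\ref{lem:high} is not constructive. \texttt{Pathfinder} finds a path of about half the maximum length, and it is natural to ask whether an efficient algorithm can do better.

\subsection{Supercritical case for $j=1$}
Here $\theta$ has order $\ell^2/n$, which exceeds $\eps$ long before $\ell$ reaches $\eps^2n$. This is why Lemma~\ref{lem:overlap} does not cover the loose case. Lemma~\ref{lem:loose} is within a factor of about $4$ of the upper bound in~\cite{CKZ}, and we do not know the correct constant.

\subsection{Critical window}
Lemma~\ref{lem:high} uses the assumption $\eps^3n\to\infty$ only through $1/n=O(\eps^2)$, so it remains true for $\eps\ge n^{-1/2}$. We have not tried to locate the critical window for $j\ge2$.

\end{document}
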